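\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\I}{\mathcal I}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{No unitary theory of Liouville type above two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in spacetime dimension $d\geq3$ a positive, local, conformally invariant family of correlation functions with positive energy either has a normalizable vacuum or has vanishing $n$-point functions for all $n\geq3$. Continuous spectra are allowed. In particular, no nonzero solution of the four-point crossing equation without identity operator belongs to a complete unitary theory.
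\end{abstract}

\maketitle

\section{Introduction}

A conformal field theory is of \emph{Liouville type}, or \emph{vacuumless}, if its correlation functions are positive, local and conformally invariant, but its Hilbert space contains no invariant vector. In such a theory the identity does not occur in operator product expansions, and correlation functions tend to zero when a group of points is moved far away. In two dimensions, Liouville theory \cite{Tes01,GKRV} and the uncompactified free boson are basic examples. Levy \& Oz \cite{LO18} and Kislev, Levy \& Oz \cite{KLO22} introduced analogues of Liouville theory in higher dimensions, but these are not unitary. To our knowledge, it has remained open whether any unitary vacuumless theory with nontrivial higher-point functions exists for $d\geq3$.

The known general methods do not decide this. One can produce a ground state by translating a given state to infinity \cite{BHS63,BuWa92}, but in a vacuumless theory the limit simply annihilates all fields. The conformal bootstrap for a single four-point function does not decide it either, because the crossing equation has unitary solutions without identity. As Paulos \& Zheng explain \cite[Section 2.2]{PZ21}, these solutions can be added to a given one with an arbitrarily large coefficient, so they obstruct upper bounds on correlators and on OPE coefficients. In $d=3$, their numerical bounds without gap assumption are confined to scaling dimensions $\Delta\leq1$. They also point out that a four-point function should in principle be required to belong to a larger consistent family of correlators. Positivity of higher-point functions has been explored numerically on the line in \cite{AHKS23}.

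In this paper we show that for $d\geq3$ every vacuumless theory consists of two-point functions only (Theorem~\ref{thm:main}). We assume Wightman-type axioms on the Einstein cylinder and nothing else. There is no assumption on the spectrum of scaling dimensions, on the existence of a stress tensor, on the growth of the $n$-point functions with $n$, or on selfadjointness of the fields.

The sections are arranged as follows. Section~\ref{sec:axioms} contains the axioms and a cluster estimate. In Section~\ref{sec:exp} we view a vacuumless theory as the generator of a convolution semigroup of ordinary Wightman theories, from which it inherits the Bisognano--Wichmann property and radial quantization. Section~\ref{sec:squares} gives upper bounds for products of small positive observables. Section~\ref{sec:collision} gives the opposing lower bounds and the main theorem. In Section~\ref{sec:outlook} we draw a consequence for theories which do have a vacuum.

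The following picture may help in reading the estimates. Think of the correlation functions as moments of an infinite measure. Place two positive observables of size $e^{-u}$ at the poles of the cylinder, and let $Z$ be their product. Its weight is about $e^{-2\gamma u}$, where $\gamma>0$ is the lowest dimension that such observables couple to. By reflection positivity, a suitable observable $Y$ of size one between the poles has conditional expectation of order one given $Z$. Lorentz boosts hardly affect $Z$, while they shrink $Y$ and move it to the sphere $S^{d-2}$ on which the light cones of the two poles collide. For $d\geq3$ this sphere has room for very many commuting copies $Y_i$ of $Y$, so by convexity a typical product $Y_iY_kY_l$ has weight at least about $e^{-2\gamma u}$. But in the absence of the identity, three small observables weigh much less than two. The geometry is related to the double light-cone limit of the analytic bootstrap \cite{FKPS13,KZ13}, although we use no conformal block expansion.

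\section{Theories with and without vacuum}\label{sec:axioms}

Throughout, $d\geq3$. The universal cover $G$ of $SO_0(2,d)$ acts conformally on the cylinder $\mathbf M=\mathbb R\times S^{d-1}$, see \cite{LM75}. Points $(\tau,n)$ and $(\tau',n')$ are spacelike separated if $|\tau-\tau'|<\dist(n,n')$. Fix a north pole $n_0$ and put $\chi=\dist(n,n_0)$. The region $M=\{|\tau|+\chi<\pi\}$ is identified with Minkowski space by
\[t\pm|x|=\tan\tfrac{\tau\pm\chi}{2},\]
where $x$ points in the direction of $n$ as seen from $n_0$. The images of $M$ under $G$ are called \emph{patches}. The sets
\[O(\tau,n,r)=\{(\tau',n'):|\tau'-\tau|+\dist(n',n)<r\},\qquad 0<r<\pi,\]
are called \emph{diamonds}. The group $G$ maps any diamond onto any other, and the stabilizer of a diamond is transitive on its points. We write
\[O=O(0,n_0,\tfrac\pi2)=\{|t|+|x|<1\},\qquad O'=O(0,-n_0,\tfrac\pi2).\]
These are spacelike complements of each other, and they are exchanged by the reflection $j\colon(\tau,\chi)\mapsto(-\tau,\pi-\chi)$. The dilations $D_u\in G$ act on $M$ as multiplication by $e^{-u}$ and satisfy $jD_uj=D_{-u}$.

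We consider hermitian scalar primary fields $\phi_\lambda$ of dimension $\Delta(\lambda)>0$. The label $\lambda$ runs through a manifold $\Sigma$, whose components may be points, and $\Delta$ is smooth. This allows for fields which, as in Liouville theory, have to be smeared in $\lambda$. The test function space $V=C_c^\infty(\mathbf M\times\Sigma)$ carries the corresponding action of $G$. In the flat frame of $M$, Poincar\'e transformations act by composition and $(D_uf)(y,\lambda)=e^{u(d-\Delta(\lambda))}f(e^uy,\lambda)$. By the support of $f$ we mean its projection to $\mathbf M$.

Let $\I=\bigoplus_{n\geq1}V^{\otimes n}$ be the non-unital tensor algebra with involution $(f_1\cdots f_n)^*=\bar f_n\cdots\bar f_1$. The subalgebra generated by test functions supported in a set $S$ is denoted $\I(S)$, and its elements are said to be \emph{localized} in $S$. The group $G$ acts on $\I$ by automorphisms, and $j$ acts as the antilinear automorphism with $jf=\overline{f\circ j}$. We write $a_x$ for the translate of $a\in\I(M)$ by a spatial vector $x$.

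\begin{definition}\label{def:theory}
A \emph{unitary conformal theory} is a linear functional $\omega$ on $\I$, vanishing on $V$, with the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item The restrictions $\omega_n$ of $\omega$ to $V^{\otimes n}$ are distributions.
\item $\omega(a^*a)\geq0$ for all $a\in\I$.
\item $\omega(ga)=\omega(a)$ for all $g\in G$.
\item $\omega$ vanishes on the ideal generated by the commutators of test functions with spacelike separated supports.
\end{enumerate}
These give a Hilbert space $\Hi$, a linear map $\eta\colon\I\to\Hi$ with dense range and $\langle\eta(a),\eta(b)\rangle=\omega(a^*b)$, and a unitary representation $U(g)\eta(a)=\eta(ga)$. The last requirement is:
\begin{enumerate}[label=(C\arabic*),resume]
\item The translations of $M$ have their joint spectrum in the closed forward cone.
\end{enumerate}
Let $P_0$ be the projection onto the translation invariant vectors. We call $\omega$ \emph{vacuumless} if $P_0\eta(a)=0$ for all $a\in\I(M)$.
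\end{definition}

We always calculate modulo the ideal in (C4). Note that $\omega$ is not assumed to have a positive extension to the unitization of $\I$.

\begin{example}
The Wightman functions of an ordinary conformal field theory on $\mathbf M$ satisfy (C1)--(C5). If one keeps only the two-point functions and puts $\omega_n=0$ for $n\geq3$, one obtains a vacuumless theory, which we call \emph{trivial}. For $d=2$, the vertex operators of the uncompactified free boson, with correlation functions
\[\delta(q_1+\dots+q_n)\prod_{i<k}|y_i-y_k|^{2q_iq_k}\]
at spacelike separated points $y_i$, form a well-known nontrivial vacuumless theory.
\end{example}

The next lemma is a version of the cluster theorem of Araki, Hepp \& Ruelle \cite{AHR62}. We include a proof because we need a uniform constant.

\begin{lemma}\label{lem:cluster}
Let $\omega$ be a unitary conformal theory. Let $X,Y\in\I(M)$ be hermitian and localized in double cones of radius $\rho$, whose centres lie in $\{t=0\}$ at distance $R\geq5\rho$. Then
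\[|\langle\eta(X),(1-P_0)\eta(Y)\rangle|\leq C(\rho/R)^{d-2}\|\eta(X)\|\,\|\eta(Y)\|,\]
where $C$ depends only on $d$. In particular, $\omega(a^*b_x)\to\langle\eta(a),P_0\eta(b)\rangle$ as $|x|\to\infty$ for all $a,b\in\I(M)$.
\end{lemma}

\begin{proof}
We may assume $\rho=1$ and $\|\eta(X)\|=\|\eta(Y)\|=1$. Let $\mu$ be the spectral measure of energy and momentum $(E,k)$ in $\eta(X)$. By locality, $F(t,x)=\int e^{i(tE-x\cdot k)}d\mu$ is real for $|x|>|t|+2$. Hence
\[\int\cos(x\cdot k)\frac{1-\cos E}{E}\,d\mu=\frac12\int_0^1\operatorname{Im}\bigl(F(t,x)+F(t,-x)\bigr)dt\]
is bounded by $1$ and vanishes for $|x|>3$. So the $k$-marginal of $E^{-1}(1-\cos E)\mu$ has a density bounded by $C$. The same argument for $Y$ and the Riemann--Lebesgue lemma give $\omega(XY_x)\to\langle\eta(X),P_0\eta(Y)\rangle$. In particular, this limit is real.

For $0<E\leq1$ we have $E^{-1}(1-\cos E)\geq E/3\geq|k|/3$. Therefore
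\[\mu(0<E\leq e)\leq C\int_{|k|\leq e}\frac{d^{d-1}k}{|k|}\leq Ce^{d-2}\qquad\text{for all }e\in(0,1],\]
and likewise for $Y$. With $H$ the Hamiltonian, the function $f(z)=\langle\eta(X),\exp(izH)(1-P_0)\eta(Y)\rangle$ thus satisfies $|f(z)|\leq C|\operatorname{Im}z|^{2-d}$ in the upper half-plane. It is real on $(2-R,R-2)$, so it extends by reflection to a neighbourhood of the disc $|z|\leq R/2$, with the same bound. The mean value inequality for $\log|f|$ on this disc gives $|f(0)|\leq CR^{2-d}$.
\end{proof}

The absence of a vacuum can be read off from the four-point functions.

\begin{observation}\label{obs:identity}
Suppose that the identity is not exchanged in the four-point functions, that is, $P_0\eta(\bar ff)=0$ for all $f\in V$ supported in $M$. Then $\omega$ is vacuumless.

Indeed, let $a=bf$ with $b\in\I(M)$. For large $|x|$, locality and the Cauchy--Schwarz inequality give
\[|\omega(a^*a_x)|^2=|\omega(\bar fb_x\,b^*f_x)|^2\leq\omega\bigl(bb^*(\bar ff)_{-x}\bigr)\,\omega\bigl(bb^*(\bar ff)_x\bigr)\longrightarrow0,\]
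so $P_0\eta(a)=0$. In degree one, $P_0\eta(f)$ depends only on the function $\int f(y,\cdot)\,d^dy$ on $\Sigma$, by translation invariance. Replacing $f$ by $D_uf$ multiplies this function by $e^{-u\Delta}$ and preserves $\|P_0\eta(f)\|$. Letting $u\to\infty$ shows $P_0\eta(f)=0$.
\end{observation}

\section{Convolution exponentials and radial quantization}\label{sec:exp}

From here until the end of the proof of Theorem~\ref{thm:main}, $\omega$ is vacuumless. For $s>0$ define a unital functional on the unitization of $\I$ by
\[W_s(f_1\cdots f_n)=\sum_\pi\prod_{B\in\pi}s\,\omega\Bigl(\prod_{i\in B}f_i\Bigr),\]
where $\pi$ runs through the set partitions of $\{1,\dots,n\}$ and the inner products are taken in increasing order. This is the convolution exponential $\exp_*(s\omega)$ for the primitive comultiplication. The Schoenberg correspondence says that the convolution exponentials of a hermitian, conditionally positive functional are states. This is due to Hegerfeldt \cite{Heg75} for tensor algebras and to Sch\"urmann \cite{Sch85} for $*$-bialgebras. The non-unital form needed here is the case of the tensor product in \cite[Section 5]{Ger21}.

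By (C2), each $W_s$ is therefore a state. Its restriction to $M$ satisfies all Wightman axioms for the scalar fields $\int h(\lambda)\phi_\lambda\,d\lambda$, $h\in C_c^\infty(\Sigma)$. Temperedness holds because Schwartz functions on $M$ extend by zero to test functions on $\mathbf M$. Covariance, locality and the spectrum condition pass from $\omega$ to $W_s$ term by term. The cluster property follows from Lemma~\ref{lem:cluster}. Since $\omega=\frac{d}{ds}W_s|_{s=0}$ on $\I$, theorems about Wightman fields now give information about $\omega$.

Let $\W=\{x^1>|t|\}\subset M$, let $\Lambda_\theta$ be the boosts in the $(t,x^1)$-plane, and let $\iota$ be the reflection of $t$ and $x^1$, acting antilinearly on $\I$ in the same way as $j$. The theorem of Bisognano \& Wichmann \cite{BW75,BW76}, whose proof does not depend on the dimension, says the following about a Wightman theory of hermitian scalar fields with vacuum $\Omega$. Let $\Phi(a)$ be a polynomial in fields localized in $\W$. Then $\theta\mapsto\Phi(\Lambda_\theta a)\Omega$ has a bounded continuous extension to $0\leq\operatorname{Im}\theta\leq\pi$, holomorphic inside, with value $\Phi(\Lambda_\theta\iota(a^*))\Omega$ at $\theta+i\pi$. Moreover, $\langle\Omega,\Phi(\iota(a)a)\Omega\rangle\geq0$; see also \cite{Cas11} for this form of reflection positivity.

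\begin{lemma}\label{lem:BW}\leavevmode
\begin{enumerate}
\item $\omega(j(a)a)\geq0$ for all $a\in\I(O)$.
\item For $a\in\I(\W)$ and $\zeta\in\Hi$, the function $\theta\mapsto\langle\zeta,\eta(\Lambda_\theta a)\rangle$ has a continuous extension to $0\leq\operatorname{Im}\theta\leq\pi$, holomorphic inside and bounded by $\|\zeta\|\max(\|\eta(a)\|,\|\eta(\iota(a^*))\|)$. Its value at $\theta+i\pi$ is $\langle\zeta,\eta(\Lambda_\theta\iota(a^*))\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dividing $W_s(\iota(a)a)\geq0$ by $s$ and letting $s\to0$ gives $\omega(\iota(a)a)\geq0$ on $\I(\W)$. The wedge $\W$ is the diamond over a hemisphere, and a rotation of $S^{d-1}$ takes the pair $(\W,\iota)$ to $(O,j)$. This proves (1).

For $b\in\I(M)$, the expression $W_s(b^*\Lambda_\theta a)$ is a polynomial in $s$ whose degree is bounded independently of $\theta$. Its linear coefficient $\omega(b^*\Lambda_\theta a)$ is a fixed linear combination of its values at finitely many $s>0$. This proves (2) for $\zeta=\eta(b)$, the bound being a consequence of the maximum principle. The bound extends the statement to the closure of $\eta(\I(M))$. For $\zeta$ orthogonal to this closure, both boundary functions vanish.
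\end{proof}

We also use the Reeh--Schlieder theorem, whose proof \cite[Theorem 4-2]{SW64} needs only temperedness, translation covariance and the spectrum condition. It says that if $S_1,\dots,S_n$ are nonempty open subsets of a patch, and $\zeta$ is orthogonal to all $\eta(f_1\cdots f_n)$ with $\supp f_i\subset S_i$, then the same holds for all $f_i$ supported in that patch.

By Lemma~\ref{lem:BW}~(1), $(a,b)=\omega(j(a)b)$ is a positive semidefinite form on $\I(O)$. Let $[a]$ denote the class of $a$ in the associated Hilbert space. The maps $D_u$, $u\geq0$, preserve $\I(O)$ and are symmetric for this form. Moreover, $|(a,D_ua)|\leq\|\eta(j(a)^*)\|\,\|\eta(a)\|$ for all $u\geq0$. Iterating $\|[D_ua]\|^2\leq\|[a]\|\,\|[D_{2u}a]\|$ therefore shows that they are contractions. They are weakly continuous in $u$, so
\[[D_ua]=e^{-uL}[a]\]
for a selfadjoint operator $L\geq0$. This is the dilation operator of radial quantization.

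\section{Products of squares}\label{sec:squares}

Call a set of real test functions \emph{tame} if it lies in the $G$-orbit of a bounded subset of $V$. Tameness is preserved by $G$ and $j$. By (C1) and (C3), $\omega(c^{2n})$ is bounded on a tame set for each $n$. Below, the constants $C,c>0$ may depend on the tame set and on the small exponents $\eps,\delta$, but never on the particular elements or on the scale parameters $u,r,\alpha$.

The first lemma says that the fields behave almost like bounded operators.

\begin{lemma}\label{lem:holder}
Let $c_1,\dots,c_m$ be elements of a tame set with mutually spacelike supports, and let $Q$ be a monomial of even degree in the $c_i$. Put $P=c_1^2\cdots c_k^2$ with $k\geq1$. Then, for every $\delta\in(0,1)$,
\[|\omega(Q)|\leq C\qquad\text{and}\qquad|\omega(PQ)|\leq C\,\omega(P)^{1-\delta},\]
where $C$ may also depend on the degrees of $P$ and $Q$.
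\end{lemma}

\begin{proof}
Among the monomials of degree $2n$ which maximize $|\omega|$, choose one in which some $c_i$ has the largest possible exponent $p$. Write it as $AB$, where $A$ and $B$ have degree $n$ and $A$ contains $c_i^{\min(p,n)}$. Since $|\omega(AB)|^2\leq\omega(A^2)\omega(B^2)$, the monomial $A^2$ is also a maximizer. Hence $p=2n$, which proves the first claim.

The functional $\sigma=\omega(P\,\cdot\,)$ is positive on the unital commutative $*$-algebra generated by the $c_i$. Repeated use of the Cauchy--Schwarz inequality gives
\[|\sigma(Q)|\leq\sigma(1)^{1-2^{-l}}\sigma(Q^{2^l})^{2^{-l}}.\]
Choose $2^{-l}\leq\delta$ and apply the first claim to $\sigma(1)$ and $\sigma(Q^{2^l})$.
\end{proof}

\begin{definition}
Let $\Pc$ be the set of products $a^2b^2$ of real test functions $a,b$ with spacelike separated supports, and let $\Pc(O)=\Pc\cap\I(O)$. A family in $\Pc$ is \emph{tame} if its factors $a,b$ form a tame set. We let $\gamma$ be the infimum of the union of the supports of the spectral measures of $L$ in the vectors $[X]$, $X\in\Pc(O)$.
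\end{definition}

\begin{lemma}\label{lem:gamma}
If $\omega$ is not trivial, then $\frac{d-2}{2}\leq\gamma<\infty$.
\end{lemma}

\begin{proof}
Let $X\in\Pc(O)$. Then $\|e^{-uL}[X]\|^2=\omega(j(D_uX)D_uX)$. The two factors are localized within distance $Ce^{-u}$ of the two poles, and the norms of their images under $\eta$ do not depend on $u$. After a rotation of $S^{d-1}$ which moves both poles into $M$, Lemma~\ref{lem:cluster} gives the bound $Ce^{-(d-2)u}$. Hence $\gamma\geq(d-2)/2$.

Suppose that $\gamma=\infty$, that is, $[X]=0$ for all $X=a^2b^2\in\Pc(O)$. Then $\omega(YX)=0$ for all $Y\in\I(O')$. The Reeh--Schlieder theorem, in a patch containing $O$ and $O'$, gives $\eta(X)=0$. Consequently
\[\|\eta(ab^2)\|^2=\langle\eta(b^2),\eta(X)\rangle=0,\qquad\|\eta(ab)\|^2=\langle\eta(a),\eta(ab^2)\rangle=0.\]
By the Reeh--Schlieder theorem and covariance, $\eta(ab)=0$ whenever $a,b\in V$ are supported in a common patch.

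Now fix $Y\in\I$ and a test function $a$ supported in a patch. The functional $b\mapsto\omega(Yab)=\langle\eta((Ya)^*),\eta(b)\rangle$ vanishes on this patch. The Reeh--Schlieder theorem for $n=1$, applied along chains of overlapping patches, shows that it vanishes on every patch. Partitions of unity give $\omega_n=0$ for all $n\geq3$.
\end{proof}

Assume from now on that $\omega$ is not trivial. If $X\in\Pc$ is localized in $D_uO$, then $X=D_uX'$ with $X'\in\Pc(O)$, and $\|[X']\|^2=\omega(j(X')X')$ is controlled by Lemma~\ref{lem:holder}. For a tame family we thus have
\begin{equation}\label{eq:small}
\|[X]\|\leq Ce^{-\gamma u}\qquad\text{whenever $X$ is localized in $D_uO$, $u\geq0$.}
\end{equation}
So two elements of size $r$ at a fixed distance have weight at most $Cr^{2\gamma}$. We need a strictly better exponent for three.

\begin{lemma}\label{lem:three}
Let $Y_1,Y_2,Y_3$ belong to a tame family in $\Pc$. Suppose that $Y_i$ is localized in $O(\tau,n_i,r)$, where the $n_i$ have mutual distances at least $\alpha$ and $r\leq c\alpha^3$. Then
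\[\omega(Y_1Y_2Y_3)\leq C(r/\alpha^3)^{2.1\gamma}.\]
\end{lemma}

\begin{proof}
We may assume $\tau=0$. Orientation preserving M\"obius maps of $S^{d-1}$ extend to elements of $G$ which map the diamond over a cap to the diamond over its image. There is such a map, with Lipschitz constant at most $C\alpha^{-3}$, which takes $n_1,n_2,n_3$ to any fixed triple of distinct points. Indeed, in stereographic coordinates with $n_3$ at infinity, one uses a translation of length at most $C/\alpha$, a dilation by a factor between $c\alpha$ and $C/\alpha$, a rotation, and finally a fixed M\"obius map. The translation and the dilation have spherical Lipschitz constants at most $C\alpha^{-2}$ and $C\alpha^{-1}$.

We may therefore assume that $n_3=n_0$, that $n_1,n_2$ are fixed points of the open southern hemisphere, and that $Y_i$ is localized in $O(0,n_i,e^{-u})$, where $e^{-u}=Cr/\alpha^3$ is small. Moving $n_1,n_2$ to the two poles by a fixed M\"obius map, we get $\omega(Y_1Y_2)\leq Ce^{-2\gamma u}$ from \eqref{eq:small}.

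Write $Y_3=D_uY$ with $Y\in\Pc(O)$ and consider
\[F(z)=e^{\gamma z}\bigl([j(Y_1Y_2)],e^{-zL}[Y]\bigr),\qquad\operatorname{Re}z\geq0.\]
For real $v\geq0$ we have $F(v)=e^{\gamma v}\omega(Y_1Y_2D_vY)$. Lemma~\ref{lem:holder} with $\delta=1/20$ gives
\[\|[j(Y_1Y_2)]\|^2=\omega\bigl(Y_1Y_2\,j(Y_1Y_2)\bigr)\leq Ce^{-1.9\gamma u},\qquad\omega(Y_1Y_2D_vY)\leq Ce^{-1.9\gamma u}.\]
Since the spectral measure of $[Y]$ is supported in $[\gamma,\infty)$, it follows that $|F|\leq Ce^{-0.95\gamma u}$ on the half-plane. On the segment $[0,u/2]$ we have the better bound $|F|\leq Ce^{-1.4\gamma u}$.

The map $z\mapsto\sqrt{z^2-u^2/4}$ takes the half-plane slit along $[0,u/2]$ onto the half-plane. It takes the slit to $i[-u/2,u/2]$ and the point $u$ to $\sqrt3u/2$. So the slit has harmonic measure $1/3$ at $u$, and the two-constants theorem gives
\[|F(u)|\leq C\exp\bigl(-(\tfrac23\cdot0.95+\tfrac13\cdot1.4)\gamma u\bigr)=Ce^{-1.1\gamma u}.\]
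Finally, $\omega(Y_1Y_2Y_3)=e^{-\gamma u}F(u)$.
\end{proof}

\section{Colliding light cones}\label{sec:collision}

We first choose the two sources at the poles and the observable between them.

\begin{lemma}\label{lem:sources}
Let $\eps>0$. There are a real test function $a$ supported in $O\cap\W$, an unbounded set of $u>0$, and a tame family $X_u\in\Pc$, with $X_u$ localized in $D_uO$, such that
\[Y=a^2j(a)^2,\qquad Z=j(X_u)X_u\]
satisfy
\begin{equation}\label{eq:sources}
\omega(Z)\leq Ce^{-2\gamma u},\qquad\omega(ZY)\geq e^{-(2\gamma+\eps)u}.
\end{equation}
The element $Y$ belongs to $\Pc$ and is localized in a compact subset of $\W$.
\end{lemma}

\begin{proof}
Choose $X\in\Pc(O)$ whose spectral measure charges $[\gamma,\gamma+\eps/4]$. Write $j(X)=a^2b^2$, with $a,b$ supported in $O'$. Then
\begin{equation}\label{eq:lower}
\omega(a^2b^2D_uX)\geq ce^{-(\gamma+\eps/4)u}
\end{equation}
for all $u\geq0$.

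We can shrink the supports of $a$ and $b$. If $b=b_1+\dots+b_m$ is the decomposition given by a real partition of unity, then
\[m\sum_ib_i^2-b^2=\sum_{i<k}(b_i-b_k)^2.\]
Moreover, $a^2D_uX$ is the square of a hermitian element which commutes with all $b_i$. So for some $i$, the bound \eqref{eq:lower} holds with $b_i$ in place of $b$, with a smaller $c$, on an unbounded set of $u$. The same applies to $a$.

In this way we first arrange that $b$ is supported in a diamond whose closure is spacelike to $\supp a$ and to the origin of $M$. Choose $g\in G$ which maps this diamond onto $O'$ and fixes the origin. Then $ga$ is supported in $O\cap\{|x|>|t|\}$. This set is covered by rotated copies of $\W$. After shrinking $\supp a$ and composing $g$ with a rotation, we may assume that $ga$ is supported in $O\cap\W$. As $g$ fixes the origin, $gD_uX$ is localized in $D_{u-u_0}O$ for some constant $u_0$ and all large $u$.

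Put $X_u=gD_{u+u_0}X$ and rename $ga,gb$ as $a,b$. On an unbounded set of $u$,
\[ce^{-(\gamma+\eps/4)u}\leq\omega(b^2a^2X_u)=(j(b^2),a^2X_u)\leq C\|[a^2X_u]\|=C\,\omega(ZY)^{1/2}.\]
After discarding small $u$, this is the second inequality in \eqref{eq:sources}. The first is \eqref{eq:small}. The last assertion holds because $j$ preserves $\W$.
\end{proof}

Boosts fix the poles but do not leave $Z$ invariant. The next lemma replaces this invariance.

\begin{lemma}\label{lem:boost}
Fix a hermitian $Y$ localized in a compact subset of $\W$, and numbers $\eps\in(0,1)$ and $A>0$. Let $Z$ be hermitian and localized in $D_uO\cup jD_uO$, with $\|\eta(Z)\|\leq C$. For all large $u$ there is a real $\theta$ with $(1-\eps)u\leq|\theta|\leq(1-\eps)u+1$ such that
\[|\omega(Z\Lambda_\theta Y)|\geq c\,|\omega(ZY)|-Ce^{-Au}.\]
For every such $\theta$, the elements $Z$ and $\Lambda_\theta Y$ are localized in spacelike separated sets.
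\end{lemma}

\begin{proof}
On the localization regions of $\Lambda_\theta Y$ and $\Lambda_\theta\iota(Y)$ we have
\[|x|-|t|\geq ce^{-|\theta|},\qquad|x|+|t|\leq Ce^{|\theta|}.\]
So there is a constant $u_1$ such that both regions are spacelike to $D_uO\cup jD_uO$ when $|\theta|<u-u_1$.

Extend $K(\theta)=\omega(Z\Lambda_\theta Y)$ to $0\leq\operatorname{Im}\theta\leq\pi$ by Lemma~\ref{lem:BW}~(2). For $|\operatorname{Re}\theta|<u-u_1$, its values on both boundary lines are real, being values of $\omega$ on products of two commuting hermitian elements. By Schwarz reflection, $K$ extends to a $2\pi i$-periodic holomorphic function on $|\operatorname{Re}\theta|<u-u_1$, bounded by $C$. Hence
\[K(\theta)=\sum_{n\in\mathbb Z}k_ne^{n\theta},\qquad|k_n|\leq Ce^{-|n|(u-u_1)}.\]
Put $\theta_0=(1-\eps)u$ and fix an integer $p\geq A/\eps$. For real $|\theta|\leq\theta_0+1$, the sum $K_p$ of the terms with $|n|\leq p$ differs from $K$ by at most $Ce^{-Au}$. All norms on the span of $e^{-p\theta},\dots,e^{p\theta}$ are equivalent, so
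\[\max_{\pm\theta\in[\theta_0,\theta_0+1]}|K_p(\theta)|\geq c\max_{|n|\leq p}|k_n|e^{\pm n\theta_0}.\]
For one of the two signs, the right-hand side is at least $c\max_{|n|\leq p}|k_n|$. This is at least a constant multiple of $|K_p(0)|$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\geq3$. Every vacuumless unitary conformal theory is trivial, that is, $\omega_n=0$ for all $n\geq3$.
\end{theorem}

\begin{proof}
Suppose that $\omega$ is not trivial. By Lemma~\ref{lem:gamma}, $0<\gamma<\infty$, so we can choose $0<\eps<\min(1/22,\gamma)$ with
\begin{equation}\label{eq:eps}
2.1\gamma(1-22\eps)(1-\eps)\geq2\gamma+4\eps.
\end{equation}
Take $a$, $Y$ and $Z$ from Lemma~\ref{lem:sources}, and let $u$ tend to infinity in the set given there. By Lemma~\ref{lem:holder}, $\|\eta(Z)\|\leq C$. With $\delta=\eps/(2\gamma)$, the same lemma gives
\begin{equation}\label{eq:upper}
|\omega(ZQ)|\leq Ce^{-(2\gamma-\eps)u}
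\end{equation}
for every even monomial $Q$ of bounded degree in tame test functions whose supports are spacelike to each other and to the localization region of $Z$.

We first rotate $Y$. Let $R_\beta$ be the rotation by the angle $\beta$ in the $(x^1,x^2)$-plane. Write $Z=B^2$, where $B$ is the product of the four test functions occurring in $Z$, and put $a'=j(a)$. Then $\omega(ZR_\beta Y)=\|\eta((R_\beta a)(R_\beta a')B)\|^2$, and
\[(R_\beta a)(R_\beta a')-aa'=(R_\beta a-a)R_\beta a'+a(R_\beta a'-a').\]
The difference quotients $(R_\beta a-a)/\beta$ and $(R_\beta a'-a')/\beta$ are bounded in $V$. They are supported in $O$ and $O'$, respectively, and spacelike to $Z$ for large $u$. Hence \eqref{eq:upper} yields
\[\bigl|\omega(ZR_\beta Y)^{1/2}-\omega(ZY)^{1/2}\bigr|\leq C|\beta|e^{-(\gamma-\eps/2)u}.\]
Together with \eqref{eq:sources}, this shows that
\[\omega(ZR_\beta Y)\geq\tfrac14e^{-(2\gamma+\eps)u}\qquad\text{for }0\leq\beta\leq e^{-2\eps u}.\]

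Next we boost. Put $\alpha=e^{-7\eps u}$ and consider the angles $\beta=k\alpha$ for integers $0\leq k\leq e^{5\eps u}$. For each of them apply Lemma~\ref{lem:boost} to $R_\beta^{-1}Z$, with $A=2\gamma+1$. This gives a rapidity $\theta_\beta$, and at least half of these rapidities have the same sign. For the corresponding angles, enumerate the elements $R_\beta\Lambda_{\theta_\beta}Y$ as $Y_1,\dots,Y_N$. They form a tame family in $\Pc$, they are localized spacelike to $Z$, and
\[N\geq\tfrac12e^{5\eps u},\qquad\omega(ZY_i)\geq ce^{-(2\gamma+\eps)u}.\]
No absolute value is needed here, because $ZY_i$ is the square of a hermitian element.

We locate the $Y_i$ on the cylinder. For $\theta\to+\infty$, the points of the localization region of $\Lambda_\theta Y$ satisfy
\[t+|x|\geq ce^{\theta},\qquad t-|x|=O(e^{-\theta}),\qquad x/|x|=(1,0,\dots,0)+O(e^{-\theta}).\]
Thus $\tau$ and $\chi$ are both $\pi/2+O(e^{-\theta})$. For $\theta\to-\infty$ the same holds with $\tau$ replaced by $-\tau$. Consequently $Y_i$ is localized in $O(\pm\pi/2,n_i,r)$, where the sign is the same for all $i$ and $r=Ce^{-(1-\eps)u}$. The $n_i$ lie on the equator and have mutual distances at least $\alpha$. Since $r/\alpha^3=Ce^{-(1-22\eps)u}\to0$, the $Y_i$ are mutually spacelike and Lemma~\ref{lem:three} applies to them.

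Finally, put $\bar Y=N^{-1}\sum_iY_i$ and $m_k=\omega(Z\bar Y^k)$. The functionals $\omega(Z\,\cdot\,)$ and $\omega(Z\bar Y\,\cdot\,)$ are positive on the polynomials in $\bar Y$. Hence $m_1^2\leq m_0m_2$ and $m_2^2\leq m_1m_3$, which gives
\begin{equation}\label{eq:m3}
m_3\geq\frac{m_1^3}{m_0^2}\geq ce^{-(2\gamma+3\eps)u}.
\end{equation}
On the other hand, $m_3$ is the average of the numbers $\omega(ZY_iY_kY_l)$. The proportion of triples with a repeated index is at most $3/N$, so by \eqref{eq:upper} they contribute at most $Ce^{-(2\gamma+4\eps)u}$. For distinct indices, Lemmas~\ref{lem:holder} and~\ref{lem:three} and the choice \eqref{eq:eps} give
\[\omega(ZY_iY_kY_l)\leq C\,\omega(Y_iY_kY_l)^{1-\eps}\leq Ce^{-2.1\gamma(1-22\eps)(1-\eps)u}\leq Ce^{-(2\gamma+4\eps)u}.\]
So $m_3\leq Ce^{-(2\gamma+4\eps)u}$, which contradicts \eqref{eq:m3} for large $u$.
\end{proof}

\begin{corollary}\label{cor:identity}
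Let $\phi$ be a scalar primary field in a unitary conformal theory in dimension $d\geq3$. If the identity is not exchanged in the four-point function of $\phi$, then this four-point function is zero.
\end{corollary}

\begin{proof}
Restrict $\omega$ to the field $\phi$, and apply Observation~\ref{obs:identity} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The assumption $d\geq3$ enters twice. It gives $\gamma>0$, and it provides the rotations $R_\beta$. Two-dimensional Liouville theory has a gap above dimension zero, so the second point is the decisive one: for $d=2$ the two light cones meet in isolated points. We have restricted ourselves to scalars only to simplify the notation. The Bisognano--Wichmann theorem holds for tensor fields \cite{BW76}, with $\iota$ and $j$ acting also on the indices, and no other step refers to the spin.
\end{remark}

\begin{problem}
The proof leaves two questions open.
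\begin{enumerate}
\item We assumed that all correlation functions are distributions in Lorentzian signature. For ordinary theories this is known to follow from the Euclidean bootstrap axioms up to four points \cite{KQR21}. Does Theorem~\ref{thm:main} hold under Euclidean axioms alone?
\item Given a solution of the four-point crossing equation without identity, what is the smallest $n$ such that it has no positive extension to $n$ points? Is this $n$ bounded in terms of $d$ alone?
\end{enumerate}
\end{problem}

\section{Outlook: limits on the interaction strength}\label{sec:outlook}

Caracciolo \& Rychkov \cite{CR10} asked whether the OPE coefficients of a unitary theory are bounded, and obtained bounds in $d=4$ for scalars of dimension $\Delta\leq1.7$. Theorem~\ref{thm:main} rules out the simplest way in which such bounds could fail for large $\Delta$.

For the normalized sum of $N$ independent copies of a field, the connected $n$-point functions are proportional to $N^{1-n/2}$. The limit $N\to\infty$ is familiar. One may ask for the opposite regime $N\to0$, in which the four-point function has size $\kappa=1/N$ and the $n$-point functions have size $\kappa^{n/2-1}$. For even $n$ this is the slowest growth compatible with H\"older's inequality.

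\begin{corollary}\label{cor:smallN}
Let $d\geq3$ and $\Delta>0$. Let $W^{(k)}$ be the Wightman functionals on $\mathbf M$ of scalar primaries of dimension $\Delta$, with a common two-point function, in unitary conformal field theories with unique vacuum. Fix a real test function $a\neq0$ and put $\kappa_k=W^{(k)}(a^4)$. If, for every $n\geq3$, the distributions $\kappa_k^{1-n/2}W^{(k)}_n$ form a bounded set, then the sequence $\kappa_k$ is bounded.
\end{corollary}

\begin{proof}
Suppose that $\kappa_k\to\infty$ along a subsequence. Define $\omega^{(k)}_n=\kappa_k^{1-n/2}W^{(k)}_n$. Then $\omega^{(k)}$ is $\kappa_k$ times the Wightman functional of a rescaled field, so it satisfies (C1)--(C5). A further subsequence converges in every degree to a functional $\omega$. The axioms pass to the limit, and $\omega(a^4)=1$.

For hermitian $X\in\I(M)$ and large $|x|$, Lemma~\ref{lem:cluster} and uniqueness of the vacuum give
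\[|\omega^{(k)}(XX_x)|\leq\kappa_k^{-1}\omega^{(k)}(X)^2+C|x|^{2-d}\omega^{(k)}(X^2),\]
where $C$ depends only on the localization region of $X$. Letting $k\to\infty$ and then $|x|\to\infty$ shows that $\omega$ is vacuumless. This contradicts Theorem~\ref{thm:main}.
\end{proof}

This is not an unconditional bound on OPE coefficients, since we have not excluded families whose higher-point functions grow much faster than $\kappa^{n/2-1}$. It does suggest that positivity of higher-point functions can give bounds in ranges where the four-point bootstrap gives none.

\end{document}
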